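\documentclass[12pt, leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newenvironment{stmt}
 {\refstepcounter{equation}%
  \begin{list}{}{\setlength{\leftmargin}{3.3em}\setlength{\labelwidth}{2.8em}%
  \setlength{\labelsep}{.5em}}\item[(\theequation)]}
 {\end{list}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}

\title{Stable Descriptions, the Russell-Myhill Paradox, and the Predicative Consistency Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Walsh showed that the assumptions about senses and propositions which generate the Russell-Myhill paradox in Church's intensional logic are consistent with predicative comprehension and choice. His proof goes through admissible levels of G\"odel's constructible hierarchy, their projecta, and uniformization. This paper gives a short and self-contained proof of the same theorem. It uses only Zorn's lemma and the fact that a formula keeps its truth-value when new entities are introduced outside the range of its quantifiers. The idea is to let each instance of the choice schema serve as the name of its own witness. The construction also yields models in which intensional application is injective, and this answers a question which Walsh left open.
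\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Russell-Myhill paradox arises when propositions are individuated so finely that each collection of propositions can be assigned a proposition of its own, contrary to Cantor's theorem (\cite{Russell} Appendix~B, \cite{Myhill}). Walsh \cite{Walsh} has proposed to keep the fine-grained propositions and to give up the impredicative instance of comprehension which supplies Cantor's diagonal collection. The formal support for this proposal is his Predicative Consistency Theorem, which concerns an extension of Church's intensional logic \cite{Church} to which a predicative choice schema has been added at all finite types. The aim of the present paper is to give an elementary proof of this theorem.

The difficulty in building a model is that two of the requirements pull against one another. The choice schema keeps asking for new functions. But each function must have a sense, and each sense must be an object, while adding objects would spoil the functions already chosen. Walsh meets both requirements by taking the functions from levels of the constructible hierarchy which are closed enough to satisfy choice and yet can be definably injected into the objects. To do so he needs a sequence of $\Sigma_n$-admissible ordinals with a common projectum, whose existence is proved in \cite{WalshL}, together with a uniformization theorem and two appendices of definability calculations.

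We proceed instead by reserving names in advance. A request for a choice function consists of a formula and finitely many parameters. So there are only countably many requests, and objects can be set aside at the outset to act as the senses of each of them. We then let the request itself be the higher-order entity which answers it. Because the formulas are predicative, a request which has once been answered correctly stays answered as others of the same degree are attended to. Hence by Zorn's lemma we may, one degree at a time, answer a maximal set of requests, and maximality gives the choice schema. Nothing has to be checked about the definability of the resulting structure.

The theorem is stated in \S\ref{sec:system} and proved in \S\S\ref{sec:stability}--\ref{sec:proof}. In \S\ref{sec:injectivity} we show that the models can be made to have an injective intensional application, which bears on a question raised at the end of \cite{Walsh}~\S6. No result from \cite{Walsh} or its companion papers is used.

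As for earlier work, we know of no proof of the theorem other than Walsh's. Its closest relatives are the consistency proofs for predicative fragments of Frege's \emph{Grundgesetze}, which begin with Parsons \cite{Parsons} and Heck \cite{Heck}. In that second-order setting, Ferreira and Wehmeier \cite{FW} obtained $\Sigma^1_1$-choice by means of the recursively saturated models of Barwise and Schlipf \cite{BS}, Walsh \cite{WalshHyp} gave models made of hyperarithmetic sets, and Horsten and Linnebo \cite{HL} gave grounded term models for predicative comprehension.

The ingredients of our argument are also familiar from elsewhere. Naming a witness by the formula which it is to satisfy is the device of Hilbert's $\varepsilon$-terms and Henkin's constants. Interpreting more and more codes for formulas and parameters over a fixed domain of objects is the method of Feferman's models of explicit mathematics \cite{Feferman} and Aczel's Frege structures \cite{Aczel}. Applying Zorn's lemma to partial interpretations whose verdicts persist under extension is standard in Kripke's theory of truth (\cite{Kripke}, \cite{Fitting}). And the persistence of predicative formulas is Poincar\'e's criterion for predicativity (\cite{Poincare} p.~47), which Walsh uses in \cite{Walsh}~\S4 to motivate his axioms. Our contribution is to combine these into a proof of his theorem.

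\section{Church's Intensional Logic and the Predicative Schema}\label{sec:system}

Let us first recall the system from \cite{Walsh} \S\S2--4. The \emph{types} are generated from the type~$e$ of objects and the type~$t$ of truth-values by two operations: $ab$ is the type of functions from entities of type~$a$ to entities of type~$b$, and $a'$ is the type of senses of entities of type~$a$. The entities of type~$t'$ are the \emph{propositions}. Each type has a \emph{degree}, given by
\begin{equation}\label{eqn:degree}
\|e\|=\|t\|=1, \qquad \|a'\|=\|a\|, \qquad \|ab\|=\max\{\|a\|+1,\|b\|\}.
\end{equation}
Thus $\|a\|<\|ab\|$ and $\|b\|\leq\|ab\|$. The degree of a variable is the degree of its type.

The logic is classical and many-sorted, with a sort for each type. Identity may be written between terms of any two types, and so the domains of a structure may overlap. The signature has constants $0,1$ for the two truth-values and, for all types $a,b$, the following symbols:
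\begin{itemize}
\item a function symbol for \emph{extensional application}, which takes $f$ of type~$ab$ and $x$ of type~$a$ to $f(x)$ of type~$b$;
\item a relation symbol $\Delta_a(x',x)$, which says that $x'$ of type~$a'$ \emph{presents} $x$ of type~$a$;
\item a relation symbol for the graph of \emph{intensional application}, a possibly partial function which takes $f'$ of type~$(ab)'$ and $x'$ of type~$a'$ to $f'\langle x'\rangle$ of type~$b'$.
\end{itemize}
The axioms are as follows, with $a,b$ arbitrary types. The first is a standing assumption in \cite{Walsh}, and the next two make up what is there called the core of Church's system.
\begin{stmt}\label{ax:ext}
\emph{Extensionality}: for $f,g$ of type $ab$, if $f(x)=g(x)$ for all $x$ of type $a$, then $f=g$.
\end{stmt}
\begin{stmt}\label{ax:sdr}
\emph{Sense Determines Reference}: if $\Delta_a(x',x)$ and $\Delta_a(x',y)$, then $x=y$.
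\end{stmt}
\begin{stmt}\label{ax:comp}
\emph{Composition}: if $\Delta_{ab}(f',f)$ and $\Delta_a(x',x)$, then $f'\langle x'\rangle$ is defined and presents $f(x)$.
\end{stmt}
\begin{stmt}\label{ax:surj}
\emph{Surjectivity}: every entity of type $a$ is presented by some entity of type $a'$.
\end{stmt}
\begin{stmt}\label{ax:so}
\emph{Senses are Objects}: every entity of type $a'$ is identical to some entity of type $e$.
\end{stmt}
\begin{stmt}\label{ax:fine}
\emph{Propositions as Fine-Grained as Objects}: some entity $\chi$ of type $e(t')$ is injective.
\end{stmt}

To state the last axiom, consider a formula $\varphi(x,y,\overline{z})$, given together with a list $x,y,z_1,\ldots,z_k$ of distinct variables that includes all its free variables. Call it \emph{predicative for~$ab$} if $x$ has type~$a$, $y$ has type~$b$, each $z_i$ has degree~$\leq\|ab\|$, and each bound variable has degree~$<\|ab\|$.
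\begin{stmt}\label{ax:choice}
\emph{Predicative Typed Choice Schema}: if $\varphi(x,y,\overline{z})$ is predicative for $ab$, and $h$ is a variable of type $ab$ not free in $\varphi$, then
\[\forall\,\overline{z}\;[\,\forall\,x\;\exists\,y\;\varphi(x,y,\overline{z})\;\rightarrow\;\exists\,h\;\forall\,x\;\varphi(x,h(x),\overline{z})\,].\]
\end{stmt}
We call $\|ab\|$ the \emph{degree} of this instance. Predicative comprehension is the weaker schema with $\exists!\,y$ in the antecedent. The result to be proved is then:
\begin{stmt}\label{thm:main}
(Predicative Consistency Theorem, \cite{Walsh} \S4). The axioms (\ref{ax:ext})--(\ref{ax:choice}) are jointly consistent.
\end{stmt}

Walsh's models in fact satisfy the schema in a larger signature, which has for each type~$a$ a \emph{representation} function symbol $\nabla_a$ from $a$ to $a'$, subject to:
\begin{stmt}\label{ax:rep}
\emph{Representation}: $\Delta_a(\nabla_a(x),x)$ for all $x$ of type $a$.
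\end{stmt}
We shall obtain this as well. So from now on formulas may contain the symbols~$\nabla_a$, and also one auxiliary function symbol $\kappa$ from $e$ to $t'$, which we use to secure~(\ref{ax:fine}). Adding symbols only adds instances to~(\ref{ax:choice}), and so a model in the larger signature is enough.

\section{Descriptions and the Stability of Reference}\label{sec:stability}

All the entities in our model will belong to the countable set $V_\omega$ of hereditarily finite sets, and we regard formulas as elements of $V_\omega$ too. The functional entities will be drawn from the following stock:
\begin{stmt}\label{def:description}
A \emph{description of type $ab$} is a pair $(\varphi,\overline{p})$, where $\varphi(x,y,\overline{z})$ is predicative for~$ab$ and $\overline{p}$ is a tuple from $V_\omega$ of the same length as $\overline{z}$. Its \emph{degree} is $\|ab\|$.
\end{stmt}
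One may read $(\varphi,\overline{p})$ as ``a function which takes each $x$ to some $y$ with $\varphi(x,y,\overline{p})$.'' Since $\varphi$ comes with its list of variables, a description has exactly one type. Note that descriptions are themselves elements of $V_\omega$, so that one may be a parameter in another.

Fix an injection $(d,m)\mapsto[d,m]$ from $V_\omega\times\omega$ into $\omega$. The number $[d,m]$ will be the $m$-th sense of~$d$. Fix also any function $\tau:\omega\times\omega\rightarrow\omega$. The choice of $\tau$ plays no role until \S\ref{sec:injectivity}, and the reader may for now take it to be constantly zero.

Given any function $F$ whose domain is a set of descriptions, we assign subsets of $V_\omega$ to the types by
\begin{equation}\label{eqn:domains}
\begin{aligned}
D^F_e&=\omega, &\qquad D^F_{ab}&=\{h\in\dom(F): h \text{ has type } ab\},\\
D^F_t&=\{0,1\}, &\qquad D^F_{a'}&=\{[d,m]: d\in D^F_a,\ m\in\omega\}.
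\end{aligned}
\end{equation}
\begin{stmt}\label{def:valuation}
Such an $F$ is a \emph{valuation} if, for each type $ab$, it maps $D^F_{ab}$ injectively into the set of all functions from $D^F_a$ to $D^F_b$.
\end{stmt}
A valuation $F$ determines a structure $\D^F$ with the domains (\ref{eqn:domains}), some of which may for the moment be empty. Identity and the constants $0,1$ have their usual meaning. For $h\in D^F_{ab}$ and $u,v\in D^F_a$ and $m,k\in\omega$, we put
\begin{equation}\label{eqn:structure}
\begin{gathered}
h(u)=F(h)(u), \qquad \Delta_a([u,m],v)\Longleftrightarrow u=v, \qquad \nabla_a(u)=[u,0], \\
[h,m]\langle[u,k]\rangle=\big[F(h)(u),\ \tau([h,m],[u,k])\big], \qquad \kappa(m)=[1,m].
\end{gathered}
\end{equation}
These clauses are unambiguous because $[\cdot,\cdot]$ is injective. Most of the axioms are now immediate:
\begin{stmt}\label{prop:easy}
(Proposition on the Intensional Axioms). For every valuation $F$, the structure $\D^F$ satisfies (\ref{ax:ext})--(\ref{ax:so}) and (\ref{ax:rep}).
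\end{stmt}
Extensionality holds because $F$ is injective on each $D^F_{ab}$. The sense $[u,m]$ presents $u$ and nothing else, and this gives Sense Determines Reference, Surjectivity, and Representation. Composition holds because $[h,m]\langle[u,k]\rangle$ is by definition a sense of $F(h)(u)$. And senses are objects because $D^F_{a'}\subseteq\omega$.

For the choice schema we need valuations which give descriptions their intended meaning:
\begin{stmt}\label{def:correct}
Let $F$ be a valuation and let $h=(\varphi,\overline{p})\in D^F_{ab}$. Then $h$ is \emph{correct in $F$} if each~$p_i$ lies in the domain which $\D^F$ assigns to the type of $z_i$, and
\[\D^F\models\varphi(u,F(h)(u),\overline{p}) \quad\text{for all } u\in D^F_a.\]
The valuation $F$ is \emph{correct} if every description in its domain is correct in it.
\end{stmt}
The one fact which we need about correctness is that it survives the introduction of new entities of sufficiently high degree. For functions $F,G$ on sets of descriptions, write $F\leq_n G$ if $F\subseteq G$ and every description in $\dom(G)\setminus\dom(F)$ has degree~$\geq n$.
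\begin{stmt}\label{prop:stable}
(Proposition on Stability). Suppose that $F$ is a valuation and $F\leq_n G$.

(I) For every type $c$ one has $D^F_c\subseteq D^G_c$, with equality if $\|c\|<n$. Hence if $h\in D^F_{ab}$ and $\|ab\|\leq n$, then $G(h)$ is a function from $D^G_a$ to $D^G_b$.

(II) Suppose that $G$ is also a valuation. If the bound variables of a formula all have degree~$<n$, then it has the same truth-value in $\D^F$ and $\D^G$ whenever its free variables are given values in $\D^F$. Hence a description of degree~$\leq n$ which is correct in $F$ is correct in $G$.
\end{stmt}
The first claim of (I) is an induction on $c$. The domains of $e$ and $t$ are fixed. The domain of a functional type can only grow, and it does not grow if the type has degree~$<n$. The clause for $a'$ in (\ref{eqn:domains}) preserves both inclusion and equality, and $\|a'\|=\|a\|$. For the second claim, we have $\|a\|<\|ab\|\leq n$, so that $G(h)=F(h)$ has domain $D^F_a=D^G_a$ and takes values in $D^F_b\subseteq D^G_b$.

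As for (II), the clauses (\ref{eqn:structure}) depend on the valuation only through the functions $F(h)$, on which $G$ agrees with $F$. So $\D^F$ is a substructure of $\D^G$, and the first claim holds for atomic formulas. It is preserved by the connectives. It is also preserved by quantifiers of degree~$<n$, since by (I) these range over the same set in both structures. The second claim follows, because if $(\varphi,\overline{p})$ has type $ab$ with $\|ab\|\leq n$, then the bound variables of $\varphi$ have degree~$<n$ and $D^F_a=D^G_a$.

\section{The Proof of the Predicative Consistency Theorem}\label{sec:proof}

We define correct valuations $F_1\subseteq F_2\subseteq\cdots$, where $F_n$ is defined only on descriptions of degree~$\leq n$. There are no descriptions of degree~$1$, and we let $F_1$ be the empty valuation. Suppose that $n\geq2$ and that $F_{n-1}$ is given. Let $P_n$ be the set of correct valuations $G\supseteq F_{n-1}$ such that every description in $\dom(G)\setminus\dom(F_{n-1})$ has degree exactly~$n$. Then $F_{n-1}\in P_n$.

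Let $G$ be the union of a non-empty chain in $(P_n,\subseteq)$. Each $h\in\dom(G)$ has degree~$\leq n$ and lies in the domain of some member $H$ of the chain, and $H\leq_n G$. So by part~(I) of Stability~(\ref{prop:stable}), the function $G(h)$ has the domain and codomain demanded by the type of~$h$. Any two descriptions in $\dom(G)$ lie in the domain of a single member of the chain, and so $G$ is injective on each type. Hence $G$ is a valuation. It is correct by part~(II), and so $G\in P_n$. By Zorn's lemma, we may therefore take $F_n$ to be a maximal element of~$P_n$.

\begin{stmt}\label{prop:max}
(Proposition on Maximal Valuations). The structure $\D^{F_n}$ satisfies every instance of degree $n$ of the Predicative Typed Choice Schema~(\ref{ax:choice}).
\end{stmt}
To see this, let $\varphi(x,y,\overline{z})$ be predicative for $ab$, where $\|ab\|=n$. Suppose that $\overline{p}$ are values for $\overline{z}$ in $\D^{F_n}$ such that $\D^{F_n}\models\forall\,x\;\exists\,y\;\varphi(x,y,\overline{p})$. In the metatheory, choose a function $g:D^{F_n}_a\rightarrow D^{F_n}_b$ with
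\begin{equation}\label{eqn:g}
\D^{F_n}\models\varphi(u,g(u),\overline{p}) \quad\text{for all } u\in D^{F_n}_a.
\end{equation}
Let $h$ be the description $(\varphi,\overline{p})$. If $h\in\dom(F_n)$, then $h$ witnesses the consequent of the schema, because $F_n$ is correct. If $g=F_n(f)$ for some $f\in D^{F_n}_{ab}$, then $f$ witnesses it, by~(\ref{eqn:g}).

Suppose that neither is the case, and let $G=F_n\cup\{(h,g)\}$. Then $G$ is a function and $F_n\leq_n G$. By part~(I) of Stability, the old values of $G$ still have the required domains and codomains, and $g$ is a function from $D^G_a$ to $D^G_b$. Since $g$ differs from all the old values of type~$ab$, it follows that $G$ is a valuation. By part~(II), the old descriptions are correct in~$G$, and (\ref{eqn:g}) remains true in $\D^G$, which is to say that $h$ is correct in~$G$. So $G\in P_n$, contrary to the maximality of $F_n$. This establishes~(\ref{prop:max}).

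Now let $F=\bigcup_n F_n$. A description of degree $n$ in $\dom(F)$ lies in $\dom(F_n)$, and $F_n\leq_{n+1}F$. So $F$ is a valuation, by the same argument as was just given for chains. By~(\ref{prop:easy}), the structure $\D^F$ satisfies (\ref{ax:ext})--(\ref{ax:so}) and (\ref{ax:rep}).

An instance of the choice schema of degree $n$ is a sentence all of whose variables, including $x,y,h,\overline{z}$, have degree~$<n+1$. It is true in $\D^{F_n}$ by~(\ref{prop:max}). Since $F_n\leq_{n+1}F$, it is true in $\D^F$ by part~(II) of Stability. Hence $\D^F$ satisfies~(\ref{ax:choice}).

Applying the schema to the formula $y=\kappa(x)$, we get $\chi\in D^F_{e(t')}$ with $\chi(m)=[1,m]$ for all $m\in\omega$. This is an injection, and so (\ref{ax:fine}) holds. Finally, every domain of $\D^F$ is non-empty, by induction on types: the cases of $e$, $t$, and $a'$ are clear from~(\ref{eqn:domains}), and for $ab$ one applies the schema to $y=y$. So $\D^F$ is a model of all the axioms (\ref{ax:ext})--(\ref{ax:choice}) and~(\ref{ax:rep}), and the Predicative Consistency Theorem~(\ref{thm:main}) is proved.

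It may help to note where the two predicativity restrictions were used. The restriction on bound variables kept descriptions of degree $n$ correct while $F_n$ was being built. The restriction on parameters ensured that no further instances of degree $n$ could arise afterwards. The diagonal formula $\exists\,f\;(\nabla_{et}(f)=x\ \&\ f(x)=0)$, with $f$ of type~$et$, violates the first restriction, and it can indeed change from false to true of an object when a new concept is added.

\section{Intensional Injectivity and the Iterative Axiom}\label{sec:injectivity}

In Walsh's models, the value of $f'\langle x'\rangle$ depends only on what $f'$ and $x'$ present. More precisely, when they present $f$ and $x$, one has $f'\langle x'\rangle=\nabla_b(f(x))$. Our model has the same feature when $\tau$ is constantly zero. Walsh draws from it the following two consequences:
\begin{stmt}\label{ax:char}
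\emph{Characterization of Intensional Injectivity}: $f$ of type $ab$ is injective if and only if, for each $f'$ presenting $f$, the identity $f'\langle x'\rangle=f'\langle y'\rangle$ implies that $x'$ and $y'$ present the same entity.
\end{stmt}
\begin{stmt}\label{ax:iter}
\emph{Iterative Axiom}: if $f',g'$ of type $(ab)'$ present distinct entities, then there is $x'$ presenting an entity of type $a$ such that $f'\langle x'\rangle$ and $g'\langle x'\rangle$ present distinct entities.
\end{stmt}
He observes that these sit badly with a fine-grained conception of sense, and he leaves open whether the consistency theorem can be proved with models which avoid them (\cite{Walsh}~\S6). The two principles turn out to behave differently.
\begin{stmt}\label{prop:inj}
(Proposition on Injective Application). There is a model of (\ref{ax:ext})--(\ref{ax:choice}) and (\ref{ax:rep}) in which $f'\langle x'\rangle=g'\langle y'\rangle$ always implies $f'=g'$ and $x'=y'$, and in which (\ref{ax:char}) fails. However, (\ref{ax:iter}) holds in every model of (\ref{ax:ext})--(\ref{ax:surj}).
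\end{stmt}
For the first part, carry out the construction with $\tau$ injective. By~(\ref{eqn:structure}), the number $f'\langle x'\rangle$ determines $\tau(f',x')$, and hence both $f'$ and $x'$. So the right-hand side of (\ref{ax:char}) is true of every~$f$. But the choice schema applied to $y=1$ gives a constant function of type~$et$, and this is not injective.

For the second part, suppose that $f'$ and $g'$ present $f$ and $g$, where $f\neq g$. By Extensionality there is $x$ with $f(x)\neq g(x)$, and by Surjectivity some $x'$ presents~$x$. By Composition, $f'\langle x'\rangle$ presents $f(x)$ and $g'\langle x'\rangle$ presents $g(x)$, as required. This is essentially Walsh's own derivation of (\ref{ax:iter}), with Surjectivity and Composition in place of his axioms for~$\nabla_a$.

\section{Conclusions}\label{sec:conclusions}

Walsh motivates the predicative restrictions by the thought that a description of a higher-order entity should keep its reference when the higher-order domains expand. We have seen that this stability, together with a maximality argument, already suffices to prove the consistency of his system. We have also seen that the predicative response is not committed to the coarse behavior of intensional application in his models, although it is committed to the Iterative Axiom.

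The shorter proof does give less information of one kind. Walsh shows that every member of a certain class of structures drawn from the constructible hierarchy satisfies predicative choice, and this connects his models with the set theory developed in \cite{WalshL}. Our argument bypasses those structures and says nothing about them. What it shows is that they are not needed for the Predicative Consistency Theorem.

\begin{thebibliography}{99}

\bibitem{Aczel} Peter Aczel. Frege structures and the notions of proposition, truth and set. In \emph{The Kleene Symposium}, pages 31--59. North-Holland, 1980.

\bibitem{BS} Jon Barwise and John Schlipf. On recursively saturated models of arithmetic. In \emph{Model Theory and Algebra}, Lecture Notes in Mathematics 498, pages 42--55. Springer, 1975.

\bibitem{Church} Alonzo Church. A formulation of the logic of sense and denotation. In \emph{Structure, Method and Meaning}, pages 3--24. Liberal Arts Press, 1951.

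\bibitem{Feferman} Solomon Feferman. A language and axioms for explicit mathematics. In \emph{Algebra and Logic}, Lecture Notes in Mathematics 450, pages 87--139. Springer, 1975.

\bibitem{FW} Fernando Ferreira and Kai F. Wehmeier. On the consistency of the $\Delta^1_1$-CA fragment of Frege's \emph{Grundgesetze}. \emph{Journal of Philosophical Logic}, 31:301--311, 2002.

\bibitem{Fitting} Melvin Fitting. Notes on the mathematical aspects of Kripke's theory of truth. \emph{Notre Dame Journal of Formal Logic}, 27:75--88, 1986.

\bibitem{Heck} Richard Kimberly Heck. The consistency of predicative fragments of Frege's \emph{Grundgesetze der Arithmetik}. \emph{History and Philosophy of Logic}, 17:209--220, 1996.

\bibitem{HL} Leon Horsten and {\O}ystein Linnebo. Term models for abstraction principles. \emph{Journal of Philosophical Logic}, 45:1--23, 2016.

\bibitem{Kripke} Saul Kripke. Outline of a theory of truth. \emph{Journal of Philosophy}, 72:690--716, 1975.

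\bibitem{Myhill} John Myhill. Problems arising in the formalization of intensional logic. \emph{Logique et Analyse}, 1:78--83, 1958.

\bibitem{Parsons} Terence Parsons. On the consistency of the first-order portion of Frege's logical system. \emph{Notre Dame Journal of Formal Logic}, 28:161--168, 1987.

\bibitem{Poincare} Henri Poincar\'e. \emph{Sechs Vortr\"age \"uber ausgew\"ahlte Gegenst\"ande aus der reinen Mathematik und mathematischen Physik}. Teubner, 1910.

\bibitem{Russell} Bertrand Russell. \emph{The Principles of Mathematics}. Cambridge University Press, 1903.

\bibitem{WalshHyp} Sean Walsh. Comparing Peano arithmetic, Basic Law V, and Hume's Principle. \emph{Annals of Pure and Applied Logic}, 163:1679--1709, 2012. arXiv:1407.0436.

\bibitem{WalshL} Sean Walsh. Fragments of Frege's \emph{Grundgesetze} and G\"odel's constructible universe. \emph{Journal of Symbolic Logic}, 81:605--628, 2016. arXiv:1407.3861.

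\bibitem{Walsh} Sean Walsh. Predicativity, the Russell-Myhill paradox, and Church's intensional logic. \emph{Journal of Philosophical Logic}, 45:277--326, 2016. arXiv:1506.02206.

\end{thebibliography}

\end{document}
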